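\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\F{{\mathbb{F}}}
\def\Z{{\mathbb{Z}}}
\def\UT{{\mathrm{UT}}}
\def\dgnb{{\mathrm{dgnb}}}
\def\rank{{\mathrm{rank}}}

\begin{document}

\title[Unitriangular groups and the CLI hierarchy]{Unitriangular groups and the hierarchy of non-archimedean CLI Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Wang divided the non-archimedean CLI Polish groups into the classes of $\alpha$-CLI and L-$\alpha$-CLI groups, $\alpha<\omega_1$, and proved that this hierarchy is proper. We give a short proof of their theorem from one explicit family of groups. For $2\le\gamma<\omega_1$, let $\UT(\gamma)$ be the group of column-finite upper unitriangular $\gamma\times\gamma$ matrices over $\F_2$. We show that
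\begin{enumerate}
\item $\UT(\gamma)$ is $\alpha$-CLI iff $\gamma\le\omega\cdot\alpha$; and
\item $\UT(\gamma)$ is L-$\alpha$-CLI iff $\gamma<\omega\cdot\alpha+\omega$.
\end{enumerate}
We also derive the invariance of the hierarchy, its local characterization and its closure properties from a single comparison lemma.
\end{abstract}
\maketitle

\section{Introduction}

A Polish group is called {\it non-archimedean} when its open subgroups form a neighborhood basis of the identity. It is called {\it CLI} when its topology comes from a complete left-invariant metric, and {\it TSI} when this metric can be chosen right-invariant as well.

Orbit trees entered the study of CLI groups with Malicki~\cite{malicki}, who characterized the CLI closed subgroups of $S_\infty$ by the well-foundedness of such a tree and found examples of unbounded countable height. A variant was studied by Xuan~\cite{xuan}. Ding and Wang~\cite{DW} turned this idea into an invariant of the topological group. To a decreasing neighborhood basis $\mathcal G=(G_n)$ of open subgroups with $G_0=G$ they attach the rank $\rho(\mathcal G)$ of an orbit tree (see Section~2). For $\alpha<\omega_1$, the group $G$ is
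\begin{enumerate}
\item[(1)] {\it $\alpha$-CLI} if $\rho(\mathcal G)\le\omega\cdot\alpha$;
\item[(2)] {\it L-$\alpha$-CLI} if $\rho(\mathcal G)<\omega\cdot\alpha+\omega$.
\end{enumerate}
The least $\alpha$ satisfying (2) is $\rank(G)$. They proved that these notions do not depend on $\mathcal G$, and obtained the next four theorems. In the first three, $G$ and the $G^i$ are non-archimedean CLI Polish groups and $\alpha<\omega_1$.

\begin{theorem}\label{char}
\begin{enumerate}
\item[(1)] The only $0$-CLI group is the trivial one.
\item[(2)] The L-$0$-CLI groups are exactly the discrete ones.
\item[(3)] The $1$-CLI groups are exactly the TSI ones.
\item[(4)] For $G$ to be L-$\alpha$-CLI it is necessary and sufficient that some open subgroup of $G$ be $\alpha$-CLI.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{closure}
Being $\alpha$-CLI and being L-$\alpha$-CLI both pass from $G$ to its closed subgroups and to its quotients by closed normal subgroups. Hence neither operation increases the rank.
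\end{theorem}

\begin{theorem}\label{product}
The product $\prod_{i<\omega}G^i$ is $\alpha$-CLI exactly when every factor is. It is L-$\alpha$-CLI exactly when every factor is L-$\alpha$-CLI and only finitely many factors fail to be $\alpha$-CLI.
\end{theorem}

Their main theorem is that the hierarchy is proper.

\begin{theorem}\label{proper}
Every $\alpha<\omega_1$ is the rank of a non-archimedean CLI Polish group $H_\alpha$ which is $\alpha$-CLI, and also of a non-archimedean CLI Polish group $G_\alpha$ which is L-$\alpha$-CLI without being $\alpha$-CLI.
\end{theorem}

In \cite{DW} these groups are built by transfinite recursion from products, wreath products and local direct products, and each of the three operations needs its own rank estimate. Allison and Panagiotopoulos~\cite{AP} introduced the balanced rank of an arbitrary Polish group, inspired in part by a rank of Deissler~\cite{deissler}, and realized its values by a recursion of the same kind. Ding and Wang~\cite{DW2} then showed that a non-archimedean Polish group is $\alpha$-CLI iff it is $(1+\alpha)$-balanced. They also showed that a semidirect product with a countable group leads from a group with the properties of $H_\alpha$ to one with those of $G_\alpha$ \cite[Theorem 1.2]{DW2}. This can replace two of the three operations, though the recursion and the product theorem remain.

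In this article we write the groups down directly. The finite subsets of a countable ordinal $\gamma$ form a vector space over $\F_2$ under symmetric difference. Let $\UT(\gamma)$ be the group of its linear automorphisms $g$ such that
$$\max(g\cdot x)=\max x\qquad\mbox{for all }x\ne\emptyset,$$
with the topology of pointwise convergence. In the basis of singletons, these are the column-finite upper unitriangular matrices.

\begin{theorem}\label{UT}
Let $2\le\gamma<\omega_1$ and $\alpha<\omega_1$. Then $\UT(\gamma)$ is a non-archimedean CLI Polish group, and
\begin{enumerate}
\item[(1)] $\UT(\gamma)$ is $\alpha$-CLI iff $\gamma\le\omega\cdot\alpha$;
\item[(2)] $\UT(\gamma)$ is L-$\alpha$-CLI iff $\gamma<\omega\cdot\alpha+\omega$.
\end{enumerate}
\end{theorem}

So we may take $H_\alpha=\UT(\omega\cdot\alpha)$ and $G_\alpha=\UT(\omega\cdot\alpha+2)$. The proof rests on the observation that the rank of the orbit of a vector can be read off, up to a finite error, from the largest coordinate of the vector that has not yet been fixed (Lemma~\ref{key}). One short induction gives the upper and the lower bound together, and no rank estimate for products, wreath products or semidirect products is used. We also prove Theorems~\ref{char}--\ref{product} and the independence from $\mathcal G$, with Lemma~\ref{compare} taking the place of the level-subtrees and tree embeddings of \cite{DW}. No result of \cite{DW,DW2,AP} is assumed.

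Several ingredients have earlier sources. Lemma~\ref{wf} is \cite[Lemma 3.3 and Corollary 3.13]{DW}, after Malicki, and its first half is proved as there. Lemma~\ref{recursion} is essentially the recursion that defines the balanced rank, and it underlies \cite[Section 3]{DW2}. Lemma~\ref{compare} combines counterparts of the monotonicity properties in \cite[Sections 2 and 3]{AP}, and Proposition~\ref{invariance} is close to \cite[Lemma 3.2]{DW2}. Unitriangular groups indexed by infinite ordered sets go back at least to McLain~\cite{mclain}. The nearest relatives of our examples are the groups $\mathrm{Aut}(\Z[\alpha])$ of \cite{AP}, which act on a scattered linear order, and the semidirect products of \cite{DW2}, of which the step from $\UT(\gamma)$ to $\UT(\gamma+1)$ is an instance. Our contribution is Theorem~\ref{UT} and the shorter route to the theorems of \cite{DW}.

\section{Preliminaries}

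An ordinal is identified with the set of smaller ordinals. We let $\infty$ exceed every ordinal, with $\infty+1=\infty$. If $T$ is a tree with no infinite increasing sequence, that is, a {\it well-founded} tree, we put
$$\rho_T(s)=\sup\{\rho_T(u)+1:u>s\},\qquad\rho(T)=\sup\{\rho_T(s)+1:s\in T\}.$$
For any other tree we put $\rho(T)=\infty$.

From now on $G$ and $H$ are non-archimedean Polish groups. By a {\it $G$-space} we mean a countable set with an action of $G$ in which every point has an open stabilizer. We call it {\it basic} if the pointwise stabilizers of its finite subsets form a neighborhood basis of $1_G$. A basic $G$-space is also basic for each closed subgroup of $G$.

As in \cite{DW}, $\dgnb(G)$ is the set of decreasing sequences $\mathcal G=(G_n)$ of open subgroups which begin with $G_0=G$ and form a neighborhood basis of $1_G$. For a $G$-space $X$, the {\it orbit tree} $T^X_\mathcal G$ consists of the pairs $(n,C)$ where $C$ is a $G_n$-orbit with more than one point, and $(n,C)<(m,D)$ means that $n<m$ and $C\supseteq D$. The coset space $X(\mathcal G)=\bigcup_kG/G_k$ is a basic $G$-space, and by definition
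$$\rho(\mathcal G)=\rho(T_\mathcal G^{X(\mathcal G)}).$$

For $x\in X$, let $t_n(x)=t_n^\mathcal G(x)$ be the value of $\rho$ on the subtree formed by $(n,G_n\cdot x)$ and the nodes above it. This subtree is taken to be empty when $G_n$ fixes $x$. Thus $\rho(T^X_\mathcal G)=\sup_{x\in X}t_0(x)$, and
\begin{equation}\label{t}
t_n(x)=\begin{cases}0,&\mbox{if }G_n\cdot x=\{x\},\\
\sup\{t_{n+1}(y):y\in G_n\cdot x\}+1,&\mbox{otherwise.}\end{cases}
\end{equation}
In particular $t_n(x)$ is never a limit ordinal. By \eqref{t} and induction on $k<\omega$, for every ordinal $\xi$ we have
\begin{equation}\label{shift}
t_n(x)\le\xi+k\iff\forall y\in G_n\cdot x\ \,(t_{n+k}(y)\le\xi).
\end{equation}

We shall use a standard fact \cite[Section 1.2]{BK}: if $d$ is a compatible left-invariant metric on a Polish group, then the compatible metric $d(g,h)+d(g^{-1},h^{-1})$ is complete.

\begin{lemma}\label{wf}
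Let $\mathcal G\in\dgnb(G)$ and let $X$ be a basic $G$-space. Then $G$ is CLI iff $T_\mathcal G^X$ is well-founded.
\end{lemma}

\begin{proof}
Call a sequence $(g_n)$ {\it fast} if $g_{n+1}\in g_nG_n$ for all $n$. For any compatible left-invariant metric, fast sequences are Cauchy and every Cauchy sequence has a fast subsequence.

$(\Rightarrow)$. Suppose $(n,C_n)$, $n<\omega$, is a branch, and fix $x\in C_0$. Since $G_n$ is transitive on $C_n\supseteq C_{n+1}$, we can choose a fast sequence with $g_n^{-1}\cdot x\in C_n$. Its limit $g$ lies in every $g_nG_n$, so $g^{-1}\cdot x$ lies in every $C_n$. Some $G_n$ fixes this point, and then $C_n$ is a singleton, a contradiction.

$(\Leftarrow)$. Let $d$ be a compatible left-invariant metric and let $(g_n)$ be fast. For each $x\in X$ the orbits $G_ng_n^{-1}\cdot x$ decrease, so they are eventually singletons. Hence $g_mg_n^{-1}$ fixes $x$ for all large $m,n$. As $X$ is basic, $(g_n^{-1})$ is $d$-Cauchy, and $(g_n)$ converges by the fact above. So $d$ is complete.
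\end{proof}

The tree $T_\mathcal G^{X(\mathcal G)}$ is countable, so $G$ is CLI iff $\rho(\mathcal G)<\omega_1$. We may therefore use the terms $\alpha$-CLI and L-$\alpha$-CLI without assuming beforehand that $G$ is CLI.

\section{Invariance of the hierarchy}

We never need the exact value of $t_n(x)$, but only whether it is at most $\omega\cdot\alpha$. This can be decided by recursion on $\alpha$.

\begin{lemma}\label{recursion}
Let $\mathcal G\in\dgnb(G)$ and let $x$ be a point of a $G$-space.
\begin{enumerate}
\item[(1)] $t_n(x)=0$ iff $G_n$ fixes $x$.
\item[(2)] $t_n(x)\le\omega\cdot(\alpha+1)$ iff for some (equivalently, every large enough) $m\ge n$ we have $t_m(y)\le\omega\cdot\alpha$ for all $y\in G_n\cdot x$.
\item[(3)] For limit $\alpha$, $t_n(x)\le\omega\cdot\alpha$ iff $t_n(x)\le\omega\cdot\beta$ for some $\beta<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) is part of \eqref{t}. Since $t_n(x)$ is not a limit ordinal, (3) holds, and $t_n(x)\le\omega\cdot(\alpha+1)$ iff $t_n(x)\le\omega\cdot\alpha+k$ for some (equivalently, every large enough) $k<\omega$. Now \eqref{shift} gives (2).
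\end{proof}

\begin{lemma}\label{compare}
Let $\varphi:H\to G$ be a continuous homomorphism, $\mathcal G\in\dgnb(G)$ and $\mathcal H\in\dgnb(H)$. Let $x$ be a point of an $H$-space and $y_1,\dots,y_k$ points of a $G$-space, such that $h$ fixes $x$ whenever $\varphi(h)$ fixes all the $y_i$. If $\varphi(H_m)\subseteq G_n$ and $t^\mathcal G_n(y_i)\le\omega\cdot\alpha$ for all $i$, then $t_m^\mathcal H(x)\le\omega\cdot\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all points and indices at once. The zero and limit cases are immediate from clauses (1) and (3) of Lemma~\ref{recursion}.

Let $\alpha=\beta+1$. By clause (2), there is $n'\ge n$ with $t^\mathcal G_{n'}(g\cdot y_i)\le\omega\cdot\beta$ for all $g\in G_n$ and all $i$. Choose $m'\ge m$ with $\varphi(H_{m'})\subseteq G_{n'}$. For $h\in H_m$, the inductive hypothesis applies to the points $h\cdot x$ and $\varphi(h)\cdot y_i$, and gives $t^\mathcal H_{m'}(h\cdot x)\le\omega\cdot\beta$. By clause (2) again, $t_m^\mathcal H(x)\le\omega\cdot\alpha$.
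\end{proof}

\begin{proposition}\label{invariance}
Suppose $\rho(T^X_\mathcal G)\le\omega\cdot\alpha$ for one basic $G$-space $X$ and one $\mathcal G\in\dgnb(G)$. Then $\rho(T^Y_\mathcal H)\le\omega\cdot\alpha$ for every closed subgroup $H$ of $G$, every $H$-space $Y$ and every $\mathcal H\in\dgnb(H)$.
\end{proposition}

\begin{proof}
Since $X$ is basic for $H$, the stabilizer of a point of $Y$ contains the pointwise stabilizer in $H$ of a finite subset of $X$. Apply Lemma~\ref{compare} to the inclusion map, with $m=n=0$.
\end{proof}

Thus being $\alpha$-CLI does not depend on $\mathcal G$, can be tested on any basic $G$-space, and passes to closed subgroups.

\begin{corollary}\label{local}
Let $\mathcal G\in\dgnb(G)$ and let $X$ be a basic $G$-space.
\begin{enumerate}
\item[(1)] $G_n$ is $\alpha$-CLI iff $t_n(x)\le\omega\cdot\alpha$ for all $x\in X$.
\item[(2)] $\rho(\mathcal G)<\omega\cdot\alpha+\omega$ iff some $G_n$ is $\alpha$-CLI, iff some open subgroup of $G$ is $\alpha$-CLI.
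\end{enumerate}
\end{corollary}

\begin{proof}
(1) The space $X$ is basic for $G_n$, and $t_n$ is the function $t_0$ of the sequence $(G_{n+j})_j\in\dgnb(G_n)$.

(2) By \eqref{shift}, $\rho(\mathcal G)\le\omega\cdot\alpha+n$ iff $t_n(x)\le\omega\cdot\alpha$ for all $x\in X(\mathcal G)$, which by (1) says that $G_n$ is $\alpha$-CLI. The second equivalence holds because every open subgroup contains some $G_n$.
\end{proof}

It follows that being L-$\alpha$-CLI, and hence $\rank(G)$, is also independent of $\mathcal G$.

\begin{proof}[Proof of Theorem~\ref{char}]
Clause (4) is Corollary~\ref{local}(2). Clause (1) holds because $\rho(\mathcal G)=0$ iff $G$ acts trivially on $X(\mathcal G)$, and (2) follows from (1) and (4).

For (3), let $N_k=\bigcap_{g\in G}gG_kg^{-1}$ be the kernel of the action on $G/G_k$. By Lemma~\ref{recursion}, $G$ is $1$-CLI iff each $N_k$ contains some $G_m$, that is, iff each $N_k$ is open. In that case $d(g,h)=\inf\{2^{-k}:g^{-1}h\in N_k\}$ is a compatible two-sided invariant metric. It is complete by the fact quoted before Lemma~\ref{wf}, since $d(g^{-1},h^{-1})=d(g,h)$. Conversely, the balls around $1_G$ of a compatible two-sided invariant metric are invariant under conjugation. So each $N_k$ contains such a ball and is open.
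\end{proof}

\section{Closure and properness of the hierarchy}

We begin with the two closure theorems, which are not needed for the examples.

\begin{proof}[Proof of Theorem~\ref{closure}]
Let $G$ be $\alpha$-CLI. Closed subgroups are covered by Proposition~\ref{invariance}. If $q:G\to Q$ is a quotient map, then $\mathcal Q=(q(G_n))\in\dgnb(Q)$. Regarding $Y=X(\mathcal Q)$ as a $G$-space, we have $T^Y_\mathcal Q=T^Y_\mathcal G$, so $Q$ is $\alpha$-CLI by the same proposition.

If $G$ is L-$\alpha$-CLI, take an open $\alpha$-CLI subgroup $W$. For a closed subgroup $H$, the groups $H\cap W$ and $q(W)$ are open in $H$ and $Q$ respectively, and they are $\alpha$-CLI by the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
Each factor is a closed subgroup of $G=\prod_iG^i$, so it is $\alpha$-CLI if $G$ is. Conversely, let every $G^i$ be $\alpha$-CLI, and let $X^i$ be a basic $G^i$-space. The disjoint union of the $X^i$ is a basic $G$-space. Lemma~\ref{compare}, applied to the projection onto $G^i$ with $y_1=x$, gives $t_0(x)\le\omega\cdot\alpha$ for each $x\in X^i$ and any member of $\dgnb(G)$. So $G$ is $\alpha$-CLI.

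Next, $G$ has an open $\alpha$-CLI subgroup iff it has one of the form $\prod_iW^i$, where $W^i$ is an open subgroup of $G^i$ and $W^i=G^i$ for almost all $i$. The second assertion now follows from the first and Corollary~\ref{local}(2).
\end{proof}

We turn to the examples. Fix $2\le\gamma<\omega_1$, let $V$ be the space of finite subsets of $\gamma$, with $+$ denoting symmetric difference, and put $U=\UT(\gamma)$. Additivity and preservation of maxima are closed conditions on a permutation of the countable set $V$. So $U$ is a non-archimedean Polish group, and $V$ is a basic $U$-space.

Write $\gamma$ as the union of finite sets $\{0\}=F_0\subseteq F_1\subseteq\cdots$, and let
$$U_n=\{g\in U:g\cdot x=x\mbox{ for all }x\subseteq F_n\}.$$
Every $g\in U$ fixes $\{0\}$, so $U_0=U$ and $(U_n)\in\dgnb(U)$. Below, $t_n$ refers to this sequence.

\begin{lemma}\label{key}
For all $x\in V$, $n<\omega$ and $\alpha<\omega_1$,
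$$t_n(x)\le\omega\cdot\alpha\iff x\setminus F_n\subseteq\omega\cdot\alpha.$$
\end{lemma}

\begin{proof}
If $x\subseteq F_n$, both sides hold. Otherwise put $\delta=\max(x\setminus F_n)$. Then $\delta>0$, and the right side says that $\delta<\omega\cdot\alpha$. We first check that
\begin{equation}\label{orbit}
\bigcup_{y\in U_n\cdot x}y=x\cup\delta.
\end{equation}
For $g\in U_n$ we have $g\cdot x=(x\cap F_n)+g\cdot(x\setminus F_n)$. The last summand has maximum $\delta\in x$, so $g\cdot x\subseteq x\cup\delta$. For the reverse inclusion, let $\eta<\delta$. The linear involution which sends $\{\delta\}$ to $\{\eta,\delta\}$ and fixes all other singletons belongs to $U_n$. It takes $x$ to $x+\{\eta\}$, and one of these two sets contains $\eta$. This proves \eqref{orbit}, and the case $\eta=0$ shows that $U_n$ moves $x$.

Now use induction on $\alpha$, for all $x$ and $n$ at once. For $\alpha=0$ both sides fail, and the limit case follows from Lemma~\ref{recursion}(3). For the successor case, Lemma~\ref{recursion}(2), the inductive hypothesis and \eqref{orbit} give
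\begin{align*}
t_n(x)\le\omega\cdot(\alpha+1)
&\iff\exists m\ge n\ \forall y\in U_n\cdot x\ \,(y\setminus F_m\subseteq\omega\cdot\alpha)\\
&\iff(x\cup\delta)\setminus(\omega\cdot\alpha)\mbox{ is finite}\\
&\iff\delta<\omega\cdot(\alpha+1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{UT}]
By Lemma~\ref{key} and Corollary~\ref{local}(1),
$$U_n\mbox{ is $\alpha$-CLI}\iff\gamma\setminus F_n\subseteq\omega\cdot\alpha.$$
For $n=0$ the right side means $\gamma\le\omega\cdot\alpha$, because $\gamma\ge2$. This proves (1). Taking $\alpha=\gamma$, we see from Lemma~\ref{wf} that $U$ is CLI. Finally, the right side holds for some $n$ iff $\gamma\setminus(\omega\cdot\alpha)$ is finite. With Corollary~\ref{local}(2), this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{proper}]
Put $G_\alpha=\UT(\omega\cdot\alpha+2)$ and $H_\alpha=\UT(\omega\cdot\alpha)$. The group $H_0$ is trivial, so it is $0$-CLI and has rank $0$. All the other groups are covered by Theorem~\ref{UT}. By its clause (2), each of $G_\alpha$ and $H_\alpha$ is L-$\beta$-CLI exactly when $\beta\ge\alpha$, so both have rank $\alpha$. By its clause (1), $H_\alpha$ is $\alpha$-CLI and $G_\alpha$ is not.
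\end{proof}

In particular $H_{\alpha+1}$ is $(\alpha+1)$-CLI but not L-$\alpha$-CLI, so every inclusion between consecutive classes of the hierarchy is strict.

\end{document}
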